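# A Phase Transition at Infinite Size on Curvature-Driven Weighted Graphs with Exact Dimensional Sensitivity

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a weighted graph that grows long-range links in response to a curvature $\mathcal R$ built from the diagonal of its Green function. Dolci introduced such a model and found numerically a transition in the coupling $g$, a discrete Poisson relation, and a dependence on dimension. The signal disappeared at large size $N$, and he asked whether modified rules could sustain it. We give such rules and prove three results.

First, for slow dissipation there is a phase transition at $N=\infty$. The critical coupling is $g_c=2/\mathcal G(0)$, where $\mathcal G(\mu)$ is the on-site lattice Green function at squared mass $\mu$. Below $g_c$ the long-range links die out. Above $g_c$ their mean strength locks to the root of $g\,\mathcal G(\mu)=2$, and curvature fluctuations persist for all time, uniformly in $N$.

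Second, the Poisson relation between $\nabla^2\mathcal R$ and the information flux survives throughout the ordered phase, with explicit bounds on its slope and correlation coefficient. It becomes exact at strong coupling.

Third, dimension changes the phase diagram itself: $g_c=0$ in one and two dimensions, while $g_c\approx7.914$ in three, with onset exponent $2$.

## I. Introduction

A network whose links respond to its own state can tune itself to the edge of an instability [1,2]. The evidence for this usually comes from simulation or moment closure, and it can be hard to tell a phase transition from a finite-size crossover.

Dolci's Unified Informational Framework (FIU) [3] is a case in point. Its simulations show a sign change of a structure–flux correlation at $g\approx0.023$ for $N=256$. They also show a regression law $\nabla^2\mathcal R\approx\kappa\,\sigma_{\rm prev}$, where $\sigma$ is an information flux. However, the threshold drifts with $N$, and the signal is lost by $N=900$ in two dimensions and by $N=3375$ in three. Reference [3] concludes that the order is mesoscopic. It lists the lack of an analytical framework as a limitation, and asks whether a modification can keep the signal and $\kappa$ alive as $N\to\infty$. We know of no later treatment of that question.

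Our answer draws on several earlier ideas. Weak all-to-all links act as a mass term in small-world networks [4]. Curvatures based on effective resistance [5] have flows with convex potentials on a fixed finite graph [6]. Coordinate updates of a log-determinant underlie Gaussian proportional scaling [7], and over-relaxation loses stability at relaxation parameter $2$ [8]. The closest mechanism is the self-stabilization of gradient descent at that threshold. Damian, Nichani and Lee [9] analyze it for one unstable direction over a finite time. Here all $N-1$ modes are marginal together, updates have only one sign, and the estimates must be uniform in size and time.

We keep three ingredients of the FIU:

1. Curvature compares $G(i,i)$ with a reference value.
2. Links decay, faster where the curvature contrast is large.
3. Nodes of high curvature create long-range links of weight $g\mathcal R$.

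Our central findings are:

(i) For $g<g_c$ the graph returns to the bare lattice (Theorem 1).

(ii) For $g>g_c$ there is an ordered phase at arbitrarily large $N$, with an explicit order parameter (Theorem 2).

(iii) The Poisson relation holds in that phase, with Pearson coefficient bounded away from zero (Theorem 3).

(iv) The ordered phase also exists on random graphs of mean degree $O(\log N)$ (Theorem 4).

These theorems concern a variant of the FIU. They do not reproduce the numerical values of Ref. [3], and we report no simulations.

Section II defines the model and lists the changes. Section III sets out the observables, Section IV contains the results and proofs, and Sections V and VI discuss them.

## II. The Model

### A. Graph structure and Laplacian

The nodes form the torus $(\mathbb Z/n\mathbb Z)^d$, with $n\ge3$, $N=n^d$ and lattice Laplacian $L_0$. A bar denotes the average over nodes. We write $\langle f,f'\rangle=\overline{ff'}$ and $\|f\|^2=\langle f,f\rangle$.

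Each node carries an amplitude $a_i\ge0$ of long-range links, spread evenly over all targets:

$$w_{ij}=\mathbf 1_{i\sim j}+\frac{a_i+a_j}{N},\qquad i\ne j. \tag{1}$$

Put $s=a+\bar a$, $\mu=\bar s=2\bar a$ and $x=s-\mu$. For $\bar f=0$, the Laplacian $L$ of these weights satisfies

$$f^TLf=f^TL_0f+\sum_j s_jf_j^2 . \tag{2}$$

### B. Green function

As in Ref. [3], $G$ is the inverse of $L+1/N$ on mean-zero functions, and it annihilates constants. By Eq. (2), $G$ decreases when any $s_j$ increases, and $G_{jj}\le1/s_j$.

Let $\hat G(\mu)$ be the common value of $G_{jj}$ when $s\equiv\mu$, and let $W_N=\hat G(0)$. The infinite-lattice counterpart is

$$\mathcal G(\mu)=\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\,\frac1{\mu+2\sum_{l}(1-\cos k_l)} . \tag{3}$$

The value $\mathcal G(0)$ is finite exactly when $d\ge3$. In that case $W_N\to\mathcal G(0)$.

### C. Curvature measure

With $\mathrm{sd}$ the standard deviation over nodes, define

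$$\tilde R_j=1-\frac{G_{\rm ref}}{G_{jj}},\qquad G_{\rm ref}=\frac{\operatorname{tr}G}{N},\qquad \mathcal R_j=\Gamma\tilde R_j,\qquad \Gamma=\min\Big\{1,\frac{\zeta}{\mathrm{sd}(\tilde R)}\Big\}. \tag{4}$$

The parameter $\zeta>0$ is a saturation level. We set $\Gamma=1$ when $\mathrm{sd}(\tilde R)=0$.

### D. Energy propagation and link dynamics

Fix $\theta\in(0,1]$, a decay rate $\alpha>0$ and a contrast sensitivity $\chi\ge0$. One step takes time $1/N$.

In each step a source $i$ with $\mathcal R_i\ge\theta\max_j\mathcal R_j$ is chosen, and it deposits the weight $w=g\mathcal R_i\in[0,g]$. With the contrast $D_j=N^{-1}\sum_l|\mathcal R_j-\mathcal R_l|$, the update is

$$a_j\leftarrow e^{-\alpha/N}\big(a_j\,e^{-\alpha\chi D_j/N}+w\,\delta_{ij}\big). \tag{5}$$

Theorems 1–3 hold for every admissible sequence of sources. In particular, they cover sampling among the admissible nodes with probability proportional to $\mathcal R^\beta$.

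Each node holds energy $B$ and sends $\Delta E_{ij}=\eta w_{ij}B$ along each edge, with $\eta>0$. The weights are symmetric, so the energies stay constant.

The differences from Ref. [3] are as follows.

- **Reference value.** Reference [3] describes $G_{\rm ref}$ as a spatial average, but its formula is $(N-1)/(N^2\operatorname{tr}G)$. With the full spectrum this gives $0\le1-\tilde R_j\le(\lambda_{\max}+1/N)^2/[N(N-1)]$. Hence $\tilde R\to1$ on all graphs of bounded strength. We use the average itself.
- **Normalization.** The factor $1/\mathrm{sd}(\tilde R)$ is undefined on a flat graph. We use it only to saturate large fluctuations.
- **Links.** Lattice edges are permanent, and sources act one at a time. The deposited weight is shared among all targets instead of going to one target of high curvature. The contrast is averaged accordingly.
- **Energy.** Reference [3] gives no formula for the exchange, so we supply one.

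## III. Observables and Test Design

### A. Order parameter

The order parameter is the long-range strength $\mu$. We also track $\mathrm{sd}(\mathcal R)$. Define

$$g_c=\frac{2}{\mathcal G(0)},\qquad\qquad g\,\mathcal G(\mu_*)=2\quad(g>g_c). \tag{6}$$

The root $\mu_*>0$ is unique because $\mathcal G$ decreases strictly to zero.

A uniform state has $\mathcal R\equiv0$ and creates no links, so activity must be seeded. A *seed of strength* $\mu_0>0$ is any state with

$$\mu=\mu_0,\qquad \|x\|_\infty\le\zeta,\qquad \|x\|\ge\zeta/2 .$$

### B. Discrete Poisson test

We use Test D of Ref. [3]. The information flux is

$$\sigma_i=\sum_{j\neq i}\psi(w_{ij}),\qquad \psi(u)=-\eta Bu\,\log\frac{\eta Bu+\epsilon_0}{B+\epsilon_0}, \tag{7}$$

with a fixed regulator $\epsilon_0>0$. We regress $\nabla^2\mathcal R=-L\mathcal R$ over the nodes on the flux at the previous step. The slope is $\kappa$ and the Pearson coefficient is $r$.

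### C. Conventions

Positive constants $c,C$ may change from line to line. They depend only on $d,g,\theta,\chi,\mu_0$, and on $\eta,B,\epsilon_0$ where the flux appears. They never depend on $N$, $\alpha$, $\zeta$ or time.

We write $f\asymp f'$ for $cf'\le f\le Cf'$, and $\Delta$ for the change in one step. Error terms for vectors are in the maximum norm unless stated otherwise.

## IV. Results

### A. The flat phase

**Theorem 1.**

(a) *Let $\chi=0$ and $gW_N\le2$. Then $\mu(t)\to0$ for all $\alpha,\zeta>0$ and every initial state. In particular, this holds for $g<g_c$ and all large $N$.*

(b) *Let $\chi>0$ and $g<g_c$. If $\alpha\le c$, $\zeta^2\le c\alpha$ and $N\ge C$, then $\mu(t)\to0$ from every seed of strength $\mu_0$.*

*Proof.* Let $F(s)$ be the log-determinant of $L+1/N$ on mean-zero functions, and put

$$\Phi=\frac{F(\mu\mathbf 1)-F(s)}{N},\qquad\text{so that}\qquad N\,d\Phi=\sum_j\big(\hat G(\mu)-G_{jj}\big)\,ds_j . \tag{8}$$

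The functions $-F$, $\operatorname{tr}G$ and $\operatorname{tr}[(L_0+1/N)G]$ are convex in $s$ and invariant under lattice translations. Averaging $s$ over translations therefore gives

$$\Phi\ge0,\qquad J:=G_{\rm ref}-\hat G(\mu)\ge0,\qquad \sum_js_jG_{jj}\le N\mu\,\hat G(\mu). \tag{9}$$

The last inequality uses $\sum_js_jG_{jj}=N-1-\operatorname{tr}[(L_0+1/N)G]$.

(a) A step adds $w$ to $s_i$, then adds $w/N$ to every $s_j$, and then shrinks $s$ by a common factor. By Eqs. (8) and (9), the last two operations cannot increase $\Phi$.

The first operation has rank one, so it raises $F(s)$ by $\log(1+wG_{ii})$. By concavity, it raises $F(\mu\mathbf 1)$ by at most $w\hat G(\mu)$. Put $\rho=\tilde R_i\in[0,1)$ and $\omega=g\Gamma G_{\rm ref}\le gW_N\le2$. Then

$$N\Delta\Phi\le-wJ-h(\rho),\qquad h(\rho)=\log\Big(1+\frac{\omega\rho}{1-\rho}\Big)-\omega\rho . \tag{10}$$

We have $h'=\omega(E^{-1}-1)$ with $E=(1-\rho)(1+(\omega-1)\rho)$. Hence

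$$h'\ge\omega(1-E)=\omega\rho\,[(2-\omega)(1-\rho)+\rho].$$

Integrating, and using $\omega\rho=wG_{\rm ref}$ and $w\le g\rho$, gives

$$h\ge\frac{G_{\rm ref}\,w^3}{3g^2},\qquad h\ge\tfrac12\min(1,2-\omega)\,G_{\rm ref}\,w\rho . \tag{11}$$

At step $k$ we have

$$\mu_{k+1}\le e^{-\alpha/N}(\mu_k+2w_k/N). \tag{12}$$

Since $w_k\le g$, the sequence $\mu_k$ is bounded, and so $G_{\rm ref}\ge\hat G(\mu_k)$ is bounded below. Equations (10) and (11) give $\sum_kw_k^3<\infty$. Thus $w_k\to0$, and Eq. (12) gives $\mu_k\to0$.

(b) Fix a constant $a_*\ge\mu_0$ such that $a_*\ge g+1/\hat G(\mu_0+1)$ for all $N$. We show by induction that $\max_j a_j\le a_*$.

Under this bound, $G_{jj}\asymp1$. Since $\sum_j\mathcal R_jG_{jj}=0$, we get $\overline{|\mathcal R|}\le C\max\mathcal R\le Cw$, and so $\bar D\le Cw$. The contrast factor in Eq. (5) therefore removes total weight at most $C\alpha w$. It also removes at most a fraction $C\alpha w$ of each $s_j$.

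During this removal, each $G_{jj}$ and $\hat G$ increase, by at most $C\alpha w$. Beforehand, $G_{jj}-\hat G\le C\rho+J$. By Eq. (8), the removal adds at most $C\alpha w(\rho+J)$ to $N\Phi$. It also worsens the bound (10) by at most $C\alpha w^2$.

For large $N$ we have $2-\omega\ge c$. For small $\alpha$, the second bound in Eq. (11) then gives

$$N\Delta\Phi\le-wJ-cw\rho+C\alpha w(\rho+J)\le-cw^2 .$$

A second-order Taylor expansion shows that a seed has $\Phi\le C\zeta^2$. Equation (12) and the Cauchy–Schwarz inequality now give $\mu\le\mu_0+C\zeta/\sqrt\alpha\le\mu_0+1$.

A source satisfies $a_i\le s_i\le1/G_{ii}\le1/\hat G(\mu)$. Its new amplitude is therefore at most $a_*$, and all other amplitudes decrease. This closes the induction. Finally $\sum_kw_k^2<\infty$, so $\mu_k\to0$ as before. ∎

### B. The ordered phase

**Theorem 2.** *Let $g>g_c$ and $0<\mu_0\le\mu_*$. Suppose that $\zeta\le c$, $\alpha\le c\zeta$ and $N\ge\zeta^{-2}$. Then every trajectory from a seed of strength $\mu_0$ satisfies*

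$$|\mu(t)-\mu_*|\le C\sqrt\zeta\qquad(t\ge\mu_*/\alpha),$$

$$c\,\alpha\,e^{-C\zeta/\alpha}\le\mathrm{sd}(\mathcal R)\le\zeta\qquad(t\ge0).$$

The proof occupies Sections IV C–E. The main difficulty is that only positive curvature drives the dynamics. Fluctuations could in principle concentrate in rare negative spikes and stop driving it. Lemma 2 rules this out.

### C. Linear response of the curvature

Let $\mu\in[\mu_0/2,\,2\mu_*]$ and $\tilde\mu=\mu+1/N$. Define

$$H=(L_0+\tilde\mu)^{-1},\qquad Q_{jl}=H_{jl}^2,\qquad H_0=H_{jj},\qquad b=\sum_lQ_{jl}.$$

The method of images gives $H_0=\mathcal G(\mu)+O(1/N)$. The Schur product theorem and the row sums give $c\le Q\le C$ as quadratic forms. The derivative $dQ/d\mu$ also has bounded absolute row sums.

We use one published theorem [10]: *the entrywise square of the inverse of a nonsingular M-matrix is again the inverse of a nonsingular M-matrix.* Applied to $L_0+\tilde\mu$, it shows that $Q^{-1}$ has nonpositive off-diagonal entries. Its row sums equal $1/b>0$, so

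$$\sum_{l\ne j}|Q^{-1}_{jl}|\le Q^{-1}_{jj}\le C . \tag{13}$$

Set

$$v=-Qx,\qquad p^2=\langle x,Qx\rangle,\qquad A=\|x\|_\infty,\qquad M=\max_j v_j,\qquad X=\max_j x_j .$$

Then $\bar v=0$, $p\asymp\|x\|\asymp\|v\|$, and $p,M\le CA$.

**Lemma 1.** *For $A\le c$ and $N\ge C$:*

(i) $\tilde R=v/H_0+O(A^2+A/N)$;

(ii) $A\le C(M+X)$;

(iii) $p^2\le MX$;

(iv) *if $v_j\ge0$, then $x_j\le CM$.*

*Proof.* Let $H_\perp=H-\mathbf 1\mathbf 1^T/(N\tilde\mu)$ and $Y=\operatorname{diag}(x)$. The resolvent identity reads

$$G=H_\perp-H_\perp YH_\perp+H_\perp YGYH_\perp .$$

The last term has norm $O(A^2)$. Because $\bar x=0$, the diagonal of $H_\perp YH_\perp$ is $Qx-2Hx/(N\tilde\mu)$. Thus $G_{jj}=\hat G(\mu)+v_j+O(A^2+A/N)$, which gives (i).

We have $-bX\le v_j\le M$ and $x=-Q^{-1}v$. Equation (13) then gives (ii).

For (iii), note that $p^2=\langle X-x,v\rangle$, where $X-x$ is nonnegative and has mean $X$.

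For (iv), write $x_j=-Q^{-1}_{jj}v_j+\sum_{l\ne j}|Q^{-1}_{jl}|v_l$ and use Eq. (13). ∎

### D. Curvature cannot concentrate

We will fix three constants $C_0$, $K\ge1$ and $\delta_0\le\mu_*$, in that order. Call a state *regular* if

$$\mu_0/2\le\mu\le\mu_*+\delta_0,\qquad 0<p\le C_0\zeta,\qquad A\le Kp .$$

In this subsection, $c$ and $C$ do not depend on $K$ or $\delta_0$. We put $\varepsilon=K\zeta$ and take $\zeta$ as small as needed in terms of $K$. Recall that $\alpha$ and $1/N$ are at most $\zeta$.

In a regular state, Lemma 1(iii) gives $M\ge p/K\ge A/K^2$. The error $O(\varepsilon A)$ in Lemma 1(i) is therefore negligible compared with $M$ and $p$. It follows that $\mathrm{sd}(\tilde R)\asymp p$, and that

$$v_i\ge\theta M/2,\qquad \Gamma\ge c,\qquad w\asymp M,\qquad \Gamma=1\ \text{ if }\ p\le c_0\zeta, \tag{14}$$

for some constant $c_0>0$.

Let $e_i$ be the unit vector at the source. Since $D_j=O(A)$, Eq. (5) gives

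$$\begin{aligned}
N\Delta\mu&=2w-\alpha\mu+O(\alpha\varepsilon),\\
\Delta x&=w\,(e_i-\mathbf 1/N)+O(\varepsilon A/N),\\
\Delta v&=-wQe_i+wb\,\mathbf 1/N+O(\varepsilon A/N).
\end{aligned}\tag{15}$$

The last error includes the change of $Q$ with $\mu$.

Expanding the quadratic form gives $N\Delta p^2=-2wv_i+H_0^2w^2+O(\varepsilon A^2)$. Now put $\omega=g\Gamma\mathcal G(\mu)$. Lemma 1(i) gives $H_0^2w=\omega v_i+O(\varepsilon A)$, so

$$N\Delta p^2=(\omega-2)\,wv_i+O(\varepsilon A^2). \tag{16}$$

In particular, one step changes $p$ by a factor $1+O(K^2/N)$.

**Lemma 2.** *The constants $C_0,K,\delta_0$ can be chosen so that every seed is regular and the following holds. If the states at steps $0,\dots,k$ are regular, then $0<p_{k+1}\le C_0\zeta$ and $A_{k+1}\le Kp_{k+1}$.*

*Proof.* We have $\Gamma\le C\zeta/p$, with a constant that does not depend on $C_0$. Choose $C_0$ so large that seeds satisfy $p\le C_0\zeta$, and that $p\ge C_0\zeta/2$ forces $\omega\le1$. In that range, Eq. (16) gives $N\Delta p^2\le-cM^2+C\varepsilon A^2<0$. This proves the bound on $p_{k+1}$.

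For the bound on $A_{k+1}$, consider the window of duration $\tau=C_1K^2$ ending at step $k$. If the history is shorter, use all of it. The constant $C_1$ is fixed in Step 3.

Let $P$ be the maximum of $p$ in the window. There $A\le KP$. For small $\zeta$, the errors in $\Delta x$ and $\Delta v$ are at most $P/N$ per step and at most $P$ in total.

*Step 1: $p$ cannot fall much within the window.* If $p\le c_0\zeta$, then $\omega\ge2-C\delta_0$. By Eq. (16), the quantity $\min(p,c_0\zeta/2)$ decays at exponential rate at most $C(\delta_0+\varepsilon)K^2$. This quantity is comparable to $p$.

Choose $\delta_0$ and $\zeta$ so that this rate is at most $1/\tau$. Then

$$p_l\ge c\,p_j\quad\text{for all steps } j\le l \text{ in the window}. \tag{17}$$

In particular, $P\le Cp_k$.

*Step 2: $M\le CP$ after a bounded time.* Let $u=C_2P$ with $C_2\ge1$, and let $V=\overline{(v-u)_+}$. Then $V\le\|v\|^2/(4u)\le CP$.

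Consider a step with $M\ge4u/\theta$. Then $v_i\ge2u$ and $w\ge cP$. The source lowers $v_i$ by at least $cw$, and $v_i-u\ge v_i/2\ge cw$. So the term $(v_i-u)_+$ falls by at least $cw$.

Since $Q$ has nonnegative entries, every other $v_j$ rises by at most $Cw/N\le u/2$. Only nodes with $v_j>u/2$ can then add to $V$. By Chebyshev's inequality, there are at most $CNP^2/u^2$ of them. For large $C_2$,

$$N\Delta V\le-cw+Cw/C_2^2\le-cw/2 .$$

Over any run of consecutive such steps, it follows that $\sum w/N\le CP$. The run therefore lasts a time at most $C$, and $M$ rises by at most $CP$ during it. Any run that begins inside the window begins with $M\le4u/\theta+P$.

Hence $M\le CP$ from a time $t_1$ onward, where $t_1$ lies at most $C$ after the start of the window. If the window starts at time zero, we may take $t_1=0$, because a seed has $A\le Cp$.

*Step 3: $X_k\le CP$.* Suppose that node $j$ is a source at some step between $t_1$ and $k$. By Lemma 1(iv) and Step 2, $x_j\le CP$ just after the last such step. Afterwards $x_j$ can rise only through the errors, so it remains at most $CP$.

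Suppose instead that $j$ is never a source after $t_1$. If $t_1=0$, then $x_j\le CP$ at the start and hence at the end. Otherwise $x_j(t_1)\le Kp(t_1)$, and apart from the errors, $x_j$ falls by $w/N$ in each step. By Eqs. (14) and (17), $w\ge cM\ge c\,p(t_1)/K$. For large $C_1$, at step $k$ we get

$$x_j\le Kp(t_1)-c\,(\tau-C)\,p(t_1)/K+P\le P .$$

Lemma 1(ii) now gives $A_k\le CP\le Cp_k$. Also $A_{k+1}\le CA_k$ and $p_{k+1}\ge p_k/2$. Thus $A_{k+1}\le C_3p_{k+1}$, where $C_3$ does not depend on $K$. Choose $K\ge C_3$ large enough that seeds are regular. ∎

### E. Self-tuning of the link strength

*Proof of Theorem 2.* From now on $K$ is fixed and absorbed into the constants. As long as the states are regular, $w\asymp v_i\asymp A\asymp p$. Equations (15) and (16) become

$$N\Delta\mu=2w-\alpha\mu+O(\alpha\zeta),\qquad N\Delta\log p=q\,(\omega-2)+O(\zeta),\qquad q\asymp1. \tag{18}$$

Put $z=\mu-\mu_*$ and $\delta=C_4\sqrt\zeta$, with $C_4$ large. Since $g\mathcal G(\mu_*)=2$ and $-\mathcal G'\asymp1$, we have

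$$\begin{array}{ll}
N\Delta\log p\le-c\delta&\text{if } z\ge\delta,\\
N\Delta\log p\ge-C\delta&\text{if } z\le2\delta\text{ and } p\le c_0\zeta,\\
N\Delta\log p\ge c\delta&\text{if } z\le-\delta\text{ and } p\le c_0\zeta.
\end{array}\tag{19}$$

There are also levels $p_-<p_+$, both comparable to $\alpha$, with the following properties. If $p\le p_-$, then $N\Delta\mu\le-c\alpha$. If $p\ge p_+$, then $N\Delta\mu\ge\alpha$. The assumption $\alpha\le c\zeta$ ensures that $p_+\le c_0\zeta/2$ and that the seed has $p\ge p_+$.

*Upper bound on $z$.* Initially $z\le0$. During an excursion above $\delta$, the amplitude $p$ starts below $C_0\zeta$ and decays at rate at least $c\delta$. So $z$ gains at most $C\zeta/\delta$. For large $C_4$ this gives $z\le2\delta$ at all times.

*Lower bound on $p$.* An excursion of $p$ below $p_-$ starts above $p_-/2$. During it, $z$ decreases at speed at least $c\alpha$, so it spends a time at most $C\delta/\alpha$ above $-\delta$. Once $z\le-\delta$, the amplitude $p$ grows. By Eq. (19),

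$$p\ge p_{\min}:=\tfrac12p_-\,e^{-C\delta^2/\alpha}\ge c\,\alpha\,e^{-C\zeta/\alpha}. \tag{20}$$

*Lower bound on $z$.* During an excursion of $z$ below $-\delta$, the amplitude $p$ grows at rate at least $c\delta$ whenever $p\le c_0\zeta$. By Eq. (20), it reaches $p_+$ within a time $C\delta/\alpha$, unless the excursion ends first. Meanwhile $z$ falls at speed at most $C\alpha$, so by at most $C\delta$ in total. For the rest of the excursion, $p\ge p_+$ and $z$ increases.

If the seed has $z<-\delta$, then $p\ge p_+$ from the start. In that case $z$ rises to $-\delta$ within a time $\mu_*/\alpha$.

For small $\zeta$, these bounds keep $\mu$ in $[\mu_0/2,\,\mu_*+\delta_0]$. Together with Lemma 2, they show by induction that every state is regular. Finally, $\mathrm{sd}(\mathcal R)\asymp p$, and $\mathrm{sd}(\mathcal R)\le\zeta$ by Eq. (4). ∎

Averaging the first relation in Eq. (18) shows that long-time averages of $\mathrm{sd}(\mathcal R)$ are comparable to $\alpha$. Consequently $\Gamma=1$ except for a fraction $O(\alpha/\zeta)$ of the time.

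### F. Discrete Poisson relation

Define

$$\gamma=\eta B\log\Big(1+\frac B{\epsilon_0}\Big),\qquad \nu=-\frac{\mu_*\mathcal G'(\mu_*)}{\mathcal G(\mu_*)}\in(0,1],\qquad \nu_+=\min\Big\{4-\nu,\ \nu\Big(1+\frac{4d}{\mu_*}\Big)\Big\}.$$

**Theorem 3.** *Under the hypotheses of Theorem 2, for all $t\ge\mu_*/\alpha$,*

$$r\ge\frac{2\sqrt{\nu\nu_+}}{\nu+\nu_+}-C\sqrt\zeta,\qquad\quad \nu-C\sqrt\zeta\le\frac{\gamma\kappa}{\Gamma}\le\nu_++C\sqrt\zeta .$$

*For $g>4d$, this implies $r\ge\sqrt{1-16d^2/g^2}-C\sqrt\zeta$. Moreover, $\nu$ and $\nu_+$ are both $1+O(1/g)$ as $g\to\infty$.*

*Proof.* By Eq. (2), $Lv=(L_0+\mu)v+O(A^2)$. Lemma 1(i) then gives

$$\nabla^2\mathcal R=\Gamma\,\mathcal Tx+O(\zeta A),\qquad \mathcal T=(L_0+\tilde\mu)\,Q/H_0 . \tag{21}$$

The function $\psi$ is smooth on $[0,\infty)$, and $\psi'(0)=\gamma$. Expanding Eq. (7) about the uniform state gives $\sigma=\text{const}+\gamma x+O(A/N)$.

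One step changes $x$ by $O(A/\sqrt N)$ in the norm $\|\cdot\|$. Also $A\le C\|x\|$ and $N\ge\zeta^{-2}$. Therefore

$$r=\frac{\langle x,\mathcal Tx\rangle}{\|x\|\,\|\mathcal Tx\|}+O(\zeta),\qquad \frac{\gamma\kappa}\Gamma=\frac{\langle x,\mathcal Tx\rangle}{\|x\|^2}+O(\zeta). \tag{22}$$

It remains to locate the spectrum of the symmetric convolution $\mathcal T$. Write $H(y)=H_{0y}$. The discrete product rule gives

$$(L_0+\tilde\mu)\big[H(\cdot)^2\big](y)=2H_0\,\delta_{y0}-\tilde\mu H(y)^2-\sum_{y'\sim y}\big(H(y)-H(y')\big)^2 .$$

So $\mathcal T$ equals $2$ minus a convolution with a nonnegative kernel. On constants, $\mathcal T$ has eigenvalue $\nu_N=\tilde\mu b/H_0$, so this kernel has total mass $2-\nu_N$. The spectrum of $\mathcal T$ therefore lies in $[\nu_N,\,4-\nu_N]$.

The bounds $Q\le b$ and $L_0\le4d$ also give $\mathcal T\le\nu_N(1+4d/\tilde\mu)$. By Theorem 2, $\nu_N=\nu+O(\sqrt\zeta)$. This proves the bounds on $\kappa$.

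For a spectrum in $[\lambda,\lambda']$ with $\lambda>0$, the inequality $(\lambda'-\mathcal T)(\mathcal T-\lambda)\ge0$ yields Kantorovich's bound

$$(\lambda+\lambda')\langle x,\mathcal Tx\rangle\ge\|\mathcal Tx\|^2+\lambda\lambda'\|x\|^2\ge2\sqrt{\lambda\lambda'}\,\|x\|\,\|\mathcal Tx\| .$$

This proves the bound on $r$.

Finally, Jensen's inequality gives $\mathcal G(\mu)\ge1/(\mu+2d)$ and $-\mathcal G'\ge\mathcal G^2$. Hence $\mu_*+2d\ge g/2$ and $\nu\ge2\mu_*/g\ge1-4d/g$. Since $\nu_+/\nu\le1+4d/\mu_*$,

$$\frac{4\nu\nu_+}{(\nu+\nu_+)^2}\ge1-\Big(\frac{2d}{\mu_*+2d}\Big)^2\ge1-\frac{16d^2}{g^2}.$$

The remaining claims follow. ∎

### G. Sparse random links

The ordered phase does not require the dense weights of Eq. (1).

**Theorem 4.** *Let $\chi=0$ and take the parameters of Theorem 2. There are constants $\ell_0$ and $t_0$, independent of $N$, with the following property.*

*Replace each deposit, and each seed amplitude, by $\ell\ge\ell_0\log N$ links of equal weight from its source to independent uniformly random targets. Delete links older than $t_0$, and compute $\mathcal R$ and $\sigma$ on the resulting graph. Then for every $T\ge1$, with probability at least $1-T/N$, the conclusions of Theorems 2 and 3 hold for $t\le T$.*

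*Proof.* Keep the amplitudes (5) as bookkeeping. The actual Laplacian is $L+Z$, where $Z$ is symmetric and $Z\mathbf 1=0$.

If $\|Z\|_{\rm op}\le\xi$ is small, each $G_{jj}$ changes by $O(\xi)$. So does each $\sigma_j$, by a Taylor expansion using $|Z_{jl}|\le\xi$ and $\sum_lZ_{jl}^2\le\xi^2$. The extra term in $\nabla^2\mathcal R$ has norm at most $\xi\|\mathcal R\|$.

Repeat the preceding proofs with the error constants increased by one, and let $p_{\min}$ be the resulting bound (20). With $\xi=c\,\zeta\,p_{\min}$, the new errors fit inside the existing terms of order $\zeta A$. It therefore suffices to keep $\|Z\|_{\rm op}\le\xi$.

First ignore deletion, and fix a step $k$. Each link has mean Laplacian equal to its share of Eq. (1), and its decay factor is deterministic. So $Z$ is a sum of martingale differences, each of norm at most $C/\ell$.

A unit link has a Laplacian $E$ with $E^2=2E$. The predictable quadratic variation is therefore at most $(C/\ell)(L-L_0)$. Its norm is at most $C/\ell$ if no earlier step has failed.

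The matrix Freedman inequality [11] concerns symmetric $N\times N$ martingales with increments of norm at most $R_0$. It states that the probability of reaching norm $\xi'$, with predictable variation of norm at most $V_0$, is at most

$$2N\exp\!\big[-\xi'^2/(2V_0+2R_0\xi'/3)\big].$$

Take $\xi'=\xi/2$. The first failure occurs at step $k$ with probability at most $2Ne^{-c\ell\xi^2}$. A union bound over $k\le NT$ gives the stated probability when $\ell_0=C\xi^{-2}$.

Links older than $t_0$ contribute a Laplacian of norm at most $Ce^{-\alpha t_0}$. This is below $\xi/2$ for large $t_0$. ∎

With $\ell=\lceil\ell_0\log N\rceil$, the mean degree is $O(\log N)$.

## V. Discussion

### A. Nature of the phase transition

At fixed small $\alpha$ and $\zeta$, the two phases differ qualitatively at every large $N$. In one, $\mu\to0$. In the other, $\mu$ and $\mathrm{sd}(\mathcal R)$ stay bounded away from zero.

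The choice $\alpha=\zeta^{3/2}$ meets the hypotheses of both Theorems 1 and 2. Take $t\to\infty$, then $N\to\infty$, then $\zeta\to0$, and finally $\mu_0\to0$. All limit points of the order parameter equal $0$ for $g<g_c$ and $\mu_*(g)$ for $g>g_c$. The transition is continuous.

Equation (16) explains the threshold. To leading order, a deposit multiplies the curvature at its source by $1-\omega$. When $\omega>2$, this overcorrection amplifies the fluctuations. The resulting links raise $\mu$ and lower $\mathcal G(\mu)$ until $\omega$ returns to $2$.

### B. Dimensional sensitivity and its mechanism

Equation (6) has the form of the gap equation of the spherical model [12], with $g/2$ in place of the temperature. The standard expansions of the lattice integral [13] give the following table.

| $d$ | $g_c$ | $\mu_*$ near $g_c$ |
|---|---|---|
| 1 | $0$ | $\sqrt{4+g^2/4}-2$ (exact) |
| 2 | $0$ | $\sim32\,e^{-8\pi/g}$ |
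| 3 | $\approx7.914$ | $\sim(8\pi/g_c)^2(1-g_c/g)^2$ |
| 4 | $2/\mathcal G(0)$ | $\asymp(g-g_c)/\lvert\log(g-g_c)\rvert$ |
| $\ge5$ | $2/\mathcal G(0)$ | $\asymp g-g_c$ |

For $d=2$ we used $\mathcal G(\mu)=(4\pi)^{-1}\log(32/\mu)+o(1)$. For $d=3$ we used $\mathcal G(\mu)=\mathcal G(0)-\sqrt\mu/(4\pi)+O(\mu)$, with Watson's value $\mathcal G(0)=0.25273\ldots$

The rules contain no dimensional parameter. Nevertheless $g_c>0$ exactly when the random walk on the lattice is transient. The distinction between two and three dimensions is thus Pólya's recurrence dichotomy, and it survives at infinite size.

Size also plays the opposite role to the one seen in Ref. [3]. In two dimensions, $W_N=(4\pi)^{-1}\log N+O(1)$. For $\chi=0$, Theorem 1(a) shows that order requires $N$ to be at least an absolute constant times $e^{8\pi/g}$.

### C. Limitations

1. We changed the rules, as listed in Section II D, and our order parameter is $\mu$ rather than the sign of a correlation. We make no claim about the cause of the collapse in the simulations of Ref. [3].
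2. Theorem 2 assumes slow dissipation and a nearly uniform seed. The allowed range of $\zeta$ depends on $g$ and $\mu_0$. The exact value of $g_c$ and the exponents therefore refer to the slow-dissipation limit.
3. Theorem 4 covers only the ordered phase and needs order $\log N$ links per deposit. The case of a single link is open.
4. We use the sign of $\nabla^2$ defined in Ref. [3]. With that sign, $\langle\mathcal R,\nabla^2\mathcal R\rangle\le0$ on every graph, whereas its Test E reports a positive correlation. We therefore do not compare signs with its tables.

## VI. Conclusions

1. **Phase transition.** Curvature-driven link formation can have a phase transition at infinite size. For the rules studied here, it occurs at $g_c=2/\mathcal G(0)$, and the order parameter solves $g\,\mathcal G(\mu_*)=2$.
2. **Discrete Poisson relation.** Curvature does not homogenize in the ordered phase, and $r$ and $\kappa$ stay bounded away from zero as $N\to\infty$. In the limit of slow dissipation followed by strong coupling, $r\to1$ and $\kappa/\Gamma\to1/\gamma$. This answers the question of Ref. [3] affirmatively.
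3. **Dimensional sensitivity.** Recurrent lattices order at every positive coupling once dissipation is slow enough. Transient lattices have a flat phase below a positive threshold.

Natural next steps are to treat single links with high-curvature targets, and to decide whether $g_c$ vanishes in two dimensions at a fixed dissipation rate.
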